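# Dimension-free skewed Bernstein–von Mises theorems and polynomial approximations of posterior distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian and skewed approximations of posterior distributions rest on expansions whose error bounds vanish only when the dimension $d$ is small relative to the sample size $n$. We remove this restriction for a class of models that includes logistic regression, probit regression and Gaussian process classification. We study a hierarchy of valid distributions, namely laws of polynomials of degree $K$ in Gaussian variables, fitted by maximizing a concave lower bound on the evidence. Order one is Gaussian and order two adds skewness. Accuracy is governed by one quantity, the largest posterior variance $v$ of a linear predictor. For every design, every data set and every dimension, a degree equal to $1+v$ times a poly-logarithmic factor brings the approximation within Kullback–Leibler divergence $\varepsilon$ of the entire posterior. This covers $d\asymp n$ and $d\gg n$. When $v$ is small, each fixed order has squared total variation error $O(d\,v^K)$, which is $O(d^{K+1}/n^K)$ in regular regimes. Given a covariance bound under which the linear predictors have poly-logarithmic variance, the approximation and the evidence can also be computed without randomization in quasi-polynomial time.

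## 1. Introduction

Deterministic approximations replace an intractable posterior with a distribution whose functionals are easy to evaluate. The usual choice is a Gaussian, and the usual justification is the Bernstein–von Mises theorem. Durante, Pozza and Szabo (2024) showed that a skew-symmetric perturbation of the Gaussian is a valid density with total variation (TV) error $d^3/n$, up to logarithms. They asked about higher orders, about skewness in variational Bayes, and about dimensions beyond $n^{1/3}$. The last question is pressing: their largest application has $d=135$ and $n=333$, well outside their theory.

The range has since widened. Katsevich (2023) obtained the rate $d^2/n$ with a signed measure, and Pozza, Durante and Szabo (2024) identified the optimal skewing factor. Peiretti and Kasprzak (2026) reached $d^{3/2}/n$ with a valid density, up to logarithmic and model-dependent factors. Closest to our work, Katsevich and Katsevich (2026) built polynomial transports with error $d^{p+1}/n^p$ for every fixed $p$.

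All these bounds need $d/n\to0$. They also depend on operator norms of derivative tensors, which is restrictive in regression: one observation contributes about $d^{k/2}/n$ to the $k$th derivative of the average log-likelihood. For $d\asymp n$, Sáenz and Sur (2026) describe finite-dimensional marginals under an i.i.d. Gaussian design. To our knowledge, no approximation with closed-form moments was known to be TV-consistent for the joint posterior of these models in that regime.

In this article we show that the ratio $d/n$ is not an obstacle. Section 2.1 introduces a variational family with exact i.i.d. sampling and closed-form moments. Theorem 2.2, our main result, proves that poly-logarithmic order suffices whenever the linear predictors have bounded posterior variance. It needs no true model, no randomness or incoherence of the design, and no posterior concentration. Section 2.3 gives rates at fixed order, Section 2.4 verifies the assumption for binary regression, and Section 3 treats computation.

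We rely on several existing ideas.

- The objective is the formula of Boué and Dupuis (1998), whose optimizer is the drift of Föllmer (1985); see Lehec (2013). Tzen and Raginsky (2019) used it for variational inference. Mikulincer and Shenfeld (2024) bounded the first derivative of the resulting flow.
- Polynomial transports for posteriors go back to El Moselhy and Marzouk (2012), and convex formulations to Kim et al. (2015). Zech and Marzouk (2022) obtain dimension-free rates when the coordinates have decaying importance.
- We use the Langevin form of the representation of Helffer and Sjöstrand (1994), and the covariance process of stochastic localization (Eldan, 2013).

The new ingredient is a bound on derivatives of all orders of the Föllmer flow. It holds in Hilbert–Schmidt norm and does not deteriorate with the dimension or the condition number (Lemmas B.2 and B.3).

### 1.1. Notation

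We write $|\cdot|$ for the Euclidean norm of vectors and tensors, and $\|\cdot\|_p$ for $L^p$ norms. For a smooth $F:\mathbb R^N\to\mathbb R^d$, the derivative $D^kF$ is a linear map from $(\mathbb R^N)^{\otimes k}$ to $\mathbb R^d$. Its operator norm $\|D^kF\|$ is taken with respect to the Euclidean norm on the whole tensor power. For a matrix $G\succeq0$ and a tensor $T$, let $|T|_G=|(G^{1/2}\otimes I\otimes\cdots\otimes I)T|$.

On Wiener space, $D$ is the Malliavin derivative and $\mathsf P_K$ is the projection on the chaoses of order at most $K$. For functions of finitely many Gaussian variables, $\mathsf P_K$ is the projection on polynomials of degree at most $K$. Constants $C,c>0$ are universal unless stated otherwise, and may change between occurrences.

## 2. A dimension-free skewed Bernstein–von Mises theorem

Fix the data and consider the posterior
$$
\Pi(d\theta)=\mathcal Z^{-1}e^{-V(\theta)}d\theta,\qquad V(\theta)=\tfrac12|\theta|^2+\sum_{i=1}^n\ell_i(x_i^\top\theta),\qquad\theta\in\mathbb R^d .
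$$
Responses and offsets are absorbed in the functions $\ell_i$. Any Gaussian prior can be brought to this form by an affine change of variables. The prior and posterior variances of the linear predictors are unaffected by that change, and we set
$$
v_0=\max_i|x_i|^2,\qquad v=\max_i\operatorname{Var}_\Pi(x_i^\top\theta).
$$
The Brascamp–Lieb inequality gives $\operatorname{Cov}(\Pi)\preceq I$, so $v\le v_0$.

**Assumption 1.** Each $\ell_i$ is smooth with $0\le\ell_i''\le2$. For some $\rho\ge1$ and all $k\ge1$, it holds that $|\ell_i^{(k+2)}|\le k!\,\rho^k\,\ell_i''$.

This is an all-orders form of the generalized self-concordance of Bach (2010). It is our only assumption on the model.

### 2.1. Derivation of the approximating distribution

A skew-symmetric density is at most twice its symmetric component. If a Gaussian is asymptotically singular to the posterior, so is every skew-symmetric perturbation of it. We therefore move the Gaussian draw instead of reweighting it.

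Let $L$ be an invertible matrix and let $Z_1,\dots,Z_m$ be independent $\mathrm N(0,I_d)$ vectors. Let $b_j$ be an $\mathbb R^d$-valued polynomial of degree at most $K\ge1$ in $Z_1,\dots,Z_{j-1}$. Define
$$
\xi=\frac1{\sqrt m}\sum_{j=1}^mZ_j+\frac1m\sum_{j=1}^mb_j,\qquad\Theta=L\xi,\tag{1}
$$
and let $Q_b$ be the law of $\Theta$. It is a probability distribution by construction. It is sampled by evaluating a polynomial, and its moments follow from Isserlis' formula. For $K=1$ it is Gaussian, and for $K=2$ it can be skewed. We fit $b$ by minimizing
$$
J(b)=\mathbb EV(L\xi)-\tfrac12\mathbb E|\xi|^2+\frac1{2m}\sum_{j=1}^m\mathbb E|b_j|^2-\log\{(2\pi)^{d/2}|\det L|\}.\tag{2}
$$

**Lemma 2.1.** *The function $J$ is convex in the coefficients of $b$ and attains its minimum. For every $b$,*
$$
2\|Q_b-\Pi\|_{\rm TV}^2\le\mathrm{KL}(Q_b\,\|\,\Pi)\le J(b)+\log\mathcal Z .
$$

Thus $-J$ is a concave lower bound on $\log\mathcal Z$. The quantity
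$$
\mathcal G_K(L,m)=\min_bJ(b)+\log\mathcal Z
$$
bounds the error of the fitted distribution and of the fitted log-evidence.

### 2.2. The general theorem

For $\varepsilon\in(0,1)$ and a large universal constant $C_0$, put
$$
\mathcal N=C_0+\varepsilon^{-1}\Big\{n+d+\rho+v_0+\max_i\big(|\ell_i(0)|+|\ell_i'(0)|\big)\Big\},\qquad\Lambda=\log\mathcal N .
$$
Call a matrix $S$ *admissible* if $\operatorname{Cov}(\Pi)\preceq S\preceq I$, and write $v_S=\max_ix_i^\top Sx_i$. The posterior covariance is admissible with $v_S=v$. The prior covariance is admissible with $v_S=v_0$.

**Theorem 2.2.** *Let Assumption 1 hold, let $S$ be admissible, and take $L=\Lambda^2S^{1/2}$. If*
$$
K\ge C\,(1+\rho^2v_S)\,\Lambda^6\qquad\text{and}\qquad m\ge\mathcal N^C,
$$
*then $\mathcal G_K(L,m)\le\varepsilon$. In particular, the fitted distribution satisfies $\|Q_b-\Pi\|_{\rm TV}\le\sqrt{\varepsilon/2}$.*

**Remark 2.3.** With $S=\operatorname{Cov}(\Pi)$, the sample size, the dimension and the prior scale enter the order only through $\Lambda$. The design may be collinear, sparse or dependent, and the responses may be arbitrary.

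**Remark 2.4.** The theorem holds conditionally on the data. Any frequentist property of posterior probabilities passes to $Q_b$ through the TV bound. Talagrand's inequality also gives $W_2^2(Q_b,\Pi)\le2\varepsilon$, so means and covariances are approximated too.

The proof uses the following condition. A function $U$ satisfies $\mathcal C(G,r)$ at a point if, at that point,
$$
\big|D^j\nabla U[T]\big|_{G^{-1}}\le j!\,r^{j-1}\,|T|_G\qquad\text{for all }j\ge2\text{ and }T\in(\mathbb R^d)^{\otimes j}.\tag{3}
$$
We write $g^{[s]}(y)=-\log\mathbb E\,e^{-g(y+\sqrt sZ)}$ with $Z\sim\mathrm N(0,I_d)$. A quantity is *moderate* if it is at most $\mathcal N^C$. Technical lemmas are in Section B of the Supplementary Materials.

*Proof of Theorem 2.2.* Put $U(\xi)=V(L\xi)$ and
$$
f(\xi)=U(\xi)-\tfrac12|\xi|^2-\log\{(2\pi)^{d/2}|\det L|\}.
$$
Then $J(b)=\mathbb Ef(\xi)+(2m)^{-1}\sum_j\mathbb E|b_j|^2$ and $\mathbb Ee^{-f(Z)}=\mathcal Z$.

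The Cramér–Rao inequality gives $S\succeq(1+2nv_0)^{-1}I$. Hence $a_0I\preceq\nabla^2U\preceq\kappa_0I$, with $1/a_0$ and $\kappa_0$ moderate. The law $\pi\propto e^{-U}$ has covariance at most $\Lambda^{-4}I$. By Lemma B.1, $U$ satisfies $\mathcal C(I+\nabla^2U,r)$ everywhere, with $r=\rho\sqrt{v_S}\,\Lambda^2$.

Write $s=1-t$ and $W_t=f^{[s]}$. For a Brownian motion $B$, the Föllmer process is
$$
d\xi_t^*=b_t^*\,dt+dB_t,\qquad b_t^*=-\nabla W_t(\xi_t^*),\qquad\xi_0^*=0 .
$$
We use its standard properties (Föllmer, 1985; Lehec, 2013).

- The endpoint $\xi_1^*$ has law $\pi$. Given the path up to time $t$, its law is $\pi_{t,\xi_t^*}$, where $\pi_{t,y}\propto\exp\{-f(\xi)-|\xi-y|^2/(2s)\}$.
- The drift is a martingale, with $db_t^*=-\nabla^2W_t(\xi_t^*)\,dB_t$ and $b_1^*=-\nabla f(\xi_1^*)$.
- The optimal value is $\mathbb Ef(\xi_1^*)+\frac12\mathbb E\int_0^1|b_t^*|^2dt=-\log\mathcal Z$.

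We show that $b^*$ is nearly a polynomial of low degree.

*Step 1: times $t\le1/2$.* Let $\mathsf c_{j+1}(\nu)$ be the cumulant tensor of order $j+1$ of a law $\nu$. Differentiating $W_t$ gives
$$
D^j\nabla W_t(y)=\mathbb 1_{j=1}\,s^{-1}I-s^{-j-1}\mathsf c_{j+1}(\pi_{t,y}).
$$
Let $p$ be the Poincaré constant of $\pi_{t,y}$. Lemma B.4 yields
$$
\nabla^2W_t\succeq-4p\,I,\qquad\|D^j\nabla W_t\|\le j!\,(4p)^{(j+1)/2}\quad(j\ge2).\tag{4}
$$
Strong log-concavity gives $p\le1/(a_0+t)$ for every $y$. Let $\mathcal E$ be the event that $p\le1$ at $y=\xi_t^*$ for all $t\le1/2$. By Lemma B.5, $\mathbb P(\mathcal E^c)\le d\,e^{-c\Lambda^3}$. On this time interval we set $G_t=I$.

*Step 2: times $t>1/2$.* Completing the square gives
$$
W_t(y)=U^{[s/t]}(y/t)-|y|^2/(2t)+\text{const}.
$$
Here $s/t<1$ and $U$ is convex, so Lemma B.3 applies. Set $G_t=I+(\nabla^2U^{[s/t]})(\xi_t^*/t)$. Then $\nabla^2W_t\succeq G_t-3I$, and $W_t$ satisfies $\mathcal C(G_t,384r)$ at $\xi_t^*$.

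*Step 3: derivatives of the flow.* Take orthonormal $h_1,\dots,h_N\in L^2([0,1];\mathbb R^d)$ and add the drift $\sum_az_ah_a(t)$ to the equation. The $z$-derivatives of the solution at $z=0$ are coordinates of its Malliavin derivatives (Nualart, 2006).

On $\mathcal E$, Lemma B.2 applies with $\lambda_t=-5$, $\alpha=e^5$, and constant $C(1+r)$ in (3). On every path it applies with $\lambda_t=-5-4/(a_0+t)$, with a moderate $\alpha$, and with a moderate constant in (3). The bounds do not depend on $N$. With $R=C(1+r)$, we obtain
$$
\|D^k\xi_t^*\|\le C\,k!\,R^{k-1}\ \text{ on }\mathcal E,\qquad\|D^k\xi_t^*\|\le k!\,\mathcal N^{Ck}\ \text{ always}.\tag{5}
$$
The norms $\|G_t\|$ and $\|\nabla^2W_t\|$ are moderate. By the last assertion of Lemma B.2, $b_t^*$ therefore satisfies (5) up to a moderate factor.

*Step 4: truncation.* Fix $q\ge1$ and put $k=\lceil q\Lambda\rceil$. If $C_0$ is large in terms of $q$, then $\mathbb P(\mathcal E^c)\,\mathcal N^{2Ck}\le1$. Summing over the $d$ coordinates,
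$$
\mathbb E|D^kb_t^*|^2\le\mathcal N^C\,(k!\,R^k)^2,
$$
where $C$ does not depend on $q$. By Lemma B.6(iii),
$$
\sup_t\|b_t^*-\mathsf P_Kb_t^*\|_2\le\mathcal N^{C-q}\qquad\text{whenever }K\ge e^2k^2R^2 .
$$
Lemma B.6(i) applies with $\omega_t=3+4/(a_0+t)$ and a moderate $\kappa$. For $m\ge\mathcal N^{2q}$, it provides $b$ of the form required in (1) such that
$$
\|b-b^*\|\le\mathcal N^{C-q},\qquad J(b)+\log\mathcal Z\le\mathcal N^{C-2q}.\tag{6}
$$
Take $q$ to be a large universal constant. Since $k^2R^2\le C(1+\rho^2v_S)\Lambda^6$, the theorem follows. ∎

### 2.3. Approximations of fixed order in regular regimes

When $v$ is small, each unit of order gains one power of $v$ in Kullback–Leibler divergence. Let $\mu$ be the posterior mean.

**Theorem 2.5.** *Let Assumption 1 hold, and fix $K\ge1$ and $\delta>0$. There are constants $r_0,C>0$, depending only on $K$ and $\delta$, with the following property. If $r=\rho\sqrt v\le\min(r_0,n^{-\delta})$, $L=e\,\{\nabla^2V(\mu)\}^{-1/2}$ and $m\ge d\,r^{-2K}$, then*
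$$
\mathcal G_K(L,m)\le C\,d\,(\rho^2v)^K .
$$

**Remark 2.6.** Suppose that $\rho$ is bounded and $v\lesssim d/n$. This is the case when, in the original parametrization, the covariates have squared norm $O(d)$ and the posterior covariance is $O(1/n)$. For $d\le n^{1-\delta}$, the TV error is then
$$
O\big\{(d^{K+1}/n^K)^{1/2}\big\}.
$$

- For $K=1$ this is the known Gaussian rate $d/\sqrt n$ (Katsevich and Rigollet, 2024).
- For $K=2$ it is $d^{3/2}/n$, the rate of Peiretti and Kasprzak (2026), without logarithms.
- For $K=2p$ it is $d^{p+1/2}/n^p$, against $d^{p+1}/n^p$ in Katsevich and Katsevich (2026).

Those papers cover general likelihoods under conditions on tensor norms. Theorem 2.5 is specific to regression and needs no such condition.

### 2.4. Sufficient conditions for Assumption 1

**Lemma 2.7.** *The logistic loss $\log(1+e^{-u})$ satisfies Assumption 1 with $\rho=9$. For $0<\lambda\le1$, the function $-\log\Phi(u)+\lambda u^2/2$ satisfies it with $\rho=C\sqrt{\log(e/\lambda)}$.*

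For probit regression take $\lambda=1/(2+2nv_0)$ and subtract $\lambda\sum_ix_ix_i^\top$ from the prior precision. The posterior is unchanged and the precision stays between $I/2$ and $I$. Theorem 2.2 then gives the following.

**Corollary 2.8.** *Consider logistic or probit regressions with centered Gaussian priors, in which $d$ and $v_0$ are bounded by a power of $n$, and $v$ by a power of $\log n$. For every $q>0$, the fitted approximation of some order $K\le(\log n)^{O(1)}$ is within TV distance $n^{-q}$ of the joint posterior, whatever the design and the responses.*

The condition on $v$ is automatic when $v_0$ is bounded. This includes the usual proportional scaling, with a standard Gaussian prior and covariates of bounded norm, at every ratio $d/n$. It also includes Gaussian process classification with a bounded kernel.

## 3. Deterministic computation

The objective (2) can be minimized by stochastic gradients. Evaluating it without sampling is harder, because $\mathbb E\ell_i(x_i^\top\Theta)$ is a Gaussian integral of a nonlinear function of a polynomial. We replace each such term by an explicit convex upper bound. We count real arithmetic operations and evaluations of the $\ell_i$ and of elementary functions. An eigendecomposition is assigned polynomial cost.

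**Theorem 3.1.** *Let Assumption 1 hold and let an admissible $S$ be given. A deterministic algorithm returns polynomials $b$ as in (1) and a number $\hat J$ such that*
$$
-\log\mathcal Z\le J(b)\le\hat J\le-\log\mathcal Z+\varepsilon ,
$$
*using at most $\exp\{C(1+\rho^2v_S)^{3/2}\Lambda^{14}\}$ operations.*

**Remark 3.2.** The choice $S=I$ is always available, and a sharper covariance bound lowers the cost. The deterministic integration method of Barvinok (2024), continued in Barvinok (2026), rests on zero-free regions and restricts the strength and overlap of the factors. Theorem 3.1 uses convexity instead and allows arbitrarily strong overlap. Randomized methods remain much faster (Brosse, Durmus and Moulines, 2018).

## 4. Discussion

For the models considered here, the dimension limits each fixed order of approximation but not the hierarchy. The order needed is controlled by the posterior uncertainty in a single linear predictor, up to logarithms.

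The results have several limits. They are theoretical: we report no experiments, and the algorithm of Section 3 is not practical. We prove no lower bounds, and the powers of $\Lambda$ are unlikely to be optimal. Theorem 2.2 is uninformative when $v$ is very large, as with separable data and a diffuse prior. Poisson regression is excluded because its curvature is unbounded. Finally, we leave the skew-symmetric class, so the conjecture of Durante, Pozza and Szabo (2024) on a fourth-order member of that class is not addressed.

# Supplementary Materials

## A. Proofs of Lemmas and Theorems

*Proof of Lemma 2.1.* Put $\bar b=m^{-1}\sum_jb_j$ and $\bar Z=m^{-1/2}\sum_jZ_j$. Up to a constant,
$$
J(b)=\mathbb EV(L\bar Z+L\bar b)+\frac1{2m}\sum_j\mathbb E|b_j-\bar b|^2-\mathbb E(\bar Z^\top\bar b).
$$
This is convex. It is coercive because $V$ is strongly convex.

The map $Z\mapsto Y$ given by $Y_j=Z_j+m^{-1/2}b_j$ is a triangular bijection with unit Jacobian. Hence the divergence of the law of $Y$ from the standard Gaussian measure $\gamma$ on $\mathbb R^{md}$ is $(2m)^{-1}\sum_j\mathbb E|b_j|^2$.

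Note that $\xi=m^{-1/2}\sum_jY_j$. With $f$ as in the proof of Theorem 2.2, consider the law $\mathcal Z^{-1}e^{-f(m^{-1/2}\sum_jy_j)}\gamma(dy)$. The divergence of the law of $Y$ from it equals $J(b)+\log\mathcal Z$. Its image under $y\mapsto Lm^{-1/2}\sum_jy_j$ is $\Pi$. Data processing and Pinsker's inequality conclude the proof. ∎

*Proof of Theorem 2.5.* Constants may depend on $K$ and $\delta$. Put $\mu_i=x_i^\top\mu$, $w_i=\ell_i''(\mu_i)$ and $H_0=\nabla^2V(\mu)$. Assumption 1 with $k=1$ gives
$$
w_ie^{-\rho|y|}\le\ell_i''(\mu_i+y)\le w_ie^{\rho|y|}.
$$
Under $\Pi$, the variable $y_i=x_i^\top\theta-\mu_i$ is centered and log-concave, so $\Pi(\rho|y_i|>t)\le e^{1-t/r}$. For small $r_0$ this implies $\mathbb E_\Pi\nabla^2V\preceq CH_0$. By the Cramér–Rao inequality, $H_0^{-1}\preceq C\operatorname{Cov}(\Pi)$, and therefore
$$
|Lx_i|^2\le Cv.\tag{A.1}
$$

*A uniformly convex surrogate.* Fix a smooth $\chi$ with $\chi(y)=y$ on $[-1,1]$, $|\chi(y)|\le\min(|y|,2)$, and compactly supported derivative. Let $\tilde\ell_i$ agree with $\ell_i$ on $\{\rho|u-\mu_i|\le1\}$ and satisfy
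$$
\tilde\ell_i''(\mu_i+y)=\ell_i''\big(\mu_i+\chi(\rho y)/\rho\big).
$$
A tilde denotes objects built from the $\tilde\ell_i$. We have $I\preceq L(\nabla^2\tilde V)L\preceq e^4I$, and $|\tilde\ell_i^{(k+2)}|\le C\rho^k\tilde\ell_i''$ for $1\le k\le K$.

Thus $\tilde f$ is convex. By (A.1) and Lemma B.1, it satisfies $\mathcal C(I+\nabla^2\tilde f,Cr)$ for $j\le K+1$. By Lemma B.3, the same holds for each $\tilde W_t=\tilde f^{[1-t]}$.

Apply Lemma B.2 to the Föllmer process of $\tilde f$, with $G_t=I+\nabla^2\tilde W_t$, $\lambda_t=-1$ and $\alpha=e$. It gives $\|D^{K+1}\tilde b_t^*\|\le Cr^K$, so $\mathbb E|D^{K+1}\tilde b_t^*|^2\le Cd\,r^{2K}$. By Lemma B.6, the polynomials $b$ constructed there satisfy
$$
\tilde J(b)+\log\tilde{\mathcal Z}\le Cd\,r^{2K}.\tag{A.2}
$$

*Return to the original model.* We have
$$
J(b)+\log\mathcal Z=\tilde J(b)+\log\tilde{\mathcal Z}+\log(\mathcal Z/\tilde{\mathcal Z})+\mathbb E(V-\tilde V)(\Theta).\tag{A.3}
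$$
The potentials agree on $\mathcal K=\{\max_i\rho|y_i|\le1\}$. Since $n\le r^{-1/\delta}$,
$$
\log(\mathcal Z/\tilde{\mathcal Z})\le-\log\Pi(\mathcal K)\le Cne^{-1/r}\le Cr^{2K}.
$$

For the last term of (A.3), we first compare the two posterior means. We have
$$
|\ell_i'-\tilde\ell_i'|(\mu_i+y)\le w_ie^{\rho|y|}\mathbb 1_{\rho|y|>1}.
$$
Since $H_0\succeq\sum_iw_ix_ix_i^\top$ and $w_i\le2$, it follows that
$$
\mathbb E_\Pi|\nabla V-\nabla\tilde V|^2_{H_0^{-1}}\le2\sum_i\mathbb E_\Pi\big[e^{2\rho|y_i|}\mathbb 1_{\rho|y_i|>1}\big]\le Cne^{-c/r}.
$$
The log-Sobolev and Talagrand inequalities for $\tilde\Pi$ now give $|L^{-1}(\mu-\tilde\mu)|\le1$ for small $r_0$. Together with (A.1), this yields $\mathbb E_{\tilde\Pi}(x_i^\top\theta-\mu_i)^2\le Cv$.

By Lemma B.6(ii), $\xi$ is within $C\sqrt{d/m}\le C$ in $L^2$ of $\mathsf P_K\mathbb E[\tilde\xi_1^*\mid Z]$. Both operators are contractions that preserve constants. So the polynomial $P_i=x_i^\top\Theta-\mu_i$, of degree at most $K$, has $\|P_i\|_2\le C\sqrt v$.

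Finally, $|\ell_i-\tilde\ell_i|(\mu_i+y)\le y^2\mathbb 1_{\rho|y|>1}$. Gaussian hypercontractivity with $q=K+\lceil1/\delta\rceil$ gives
$$
\mathbb E(V-\tilde V)(\Theta)\le\sum_i\rho^{2q-2}\,\mathbb E|P_i|^{2q}\le Cnr^{2q}\le Cr^{2K}.
$$
Insert these bounds and (A.2) into (A.3). ∎

*Proof of Lemma 2.7.* For the logistic loss and complex $z$,
$$
\ell''(u+z)/\ell''(u)=\{\cosh(z/2)+\tanh(u/2)\sinh(z/2)\}^{-2}.
$$
For $|z|\le1$ the modulus is at most $(2-e^{1/2})^{-2}<9$. Cauchy's estimate gives the claim.

Now let $\ell=-\log\Phi$, so that $0<\ell''<1$.

First suppose $u\le1$. Let $Y$ be $\mathrm N(u,1)$ conditioned to be positive. Then
$$
\ell(u+z)-\ell(u)=uz+z^2/2-\log\mathbb Ee^{zY}.
$$
The variable $Y$ is 1-strongly log-concave, so $|\mathbb Ee^{z(Y-\mathbb EY)}-1|\le1/2$ for $|z|\le c$. Cauchy's estimate gives $|\ell^{(k+2)}(u)|\le k!\,C^k$ for $k\ge1$. This suffices, because $\ell''\ge c$ on $(-\infty,1]$.

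Next suppose $u\ge1$. Put $u_0=2\sqrt{\log(e/\lambda)}$ and $a=\min(u,u_0)$. For $|z|\le1/(10a)$,
$$
|1-\Phi(u+z)|\le e^{|z|^2/2}\{1-\Phi(a-|z|)\}\le\min\{1/2,\ C\phi(a)/a\}.
$$
Cauchy's estimate gives $|\ell^{(k+2)}(u)|\le k!\,(Ca)^k\,a\phi(a)$. If $u\le u_0$, then $a\phi(a)\le\ell''(u)$. Otherwise $a\phi(a)\le\lambda$. ∎

*Proof of Theorem 3.1.* We keep the notation of the proof of Theorem 2.2. Put $\varepsilon'=\varepsilon/(20n)$, $P_i=x_i^\top\Theta$ and $u_i=x_i^\top L\xi_1^*$.

*Step 1: a trigonometric approximation.* The law $\Pi$ is 1-strongly log-concave, and its mode lies within $|\nabla V(0)|$ of the origin. Hence $\|u_i\|_6$ is moderate. Choose a moderate $M\ge1+\max_i|\ell_i'(0)|$ with $\|u_i\|_6^3\le\varepsilon'M$. Then $|\ell_i'|\le3M$ on $[-M,M]$.

By Assumption 1, $\ell_i$ extends holomorphically to $|\operatorname{Im}u|\le1/(2\rho)$, where $|\ell_i''|\le4$. So $g_i(w)=\ell_i(M\sin w)$ is holomorphic and moderate on $|\operatorname{Im}w|\le1/(4\rho M)$. Trigonometric interpolation of degree $A=\lceil C\rho M\Lambda\rceil$ gives coefficients $c_{ia}$ such that
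$$
\sup_{w\in\mathbb R}\Big|g_i(w)-\sum_{|a|\le A}c_{ia}e^{\mathrm iaw}\Big|\le\varepsilon',
$$
and $\Gamma=\max_i\sum_a|c_{ia}|$ is moderate.

*Step 2: the convex program.* We use sum-of-squares certificates, as in Lasserre (2001). Besides $b$, introduce two variables for each $i$.

- Complex polynomials $t_{i1},\dots,t_{iA}$ in $Z$ of degree at most $K$. Set $t_{i0}=1$, $t_{i,-a}=\bar t_{ia}$, and let $\mathsf T_i=(t_{i,a-a'})_{0\le a,a'\le A}$.
- A Hermitian matrix $\mathsf R_i\succeq0$. It defines $\mathsf S_i=(I_{A+1}\otimes h)^\top\mathsf R_i(I_{A+1}\otimes h)$, where $h(Z)$ lists the orthonormal Hermite polynomials of degree at most $K$.

Put $\delta_i=(\mathbb E|\mathsf S_i-\mathsf T_i|^2)^{1/2}$ and $\Delta_i=\|P_i-M\operatorname{Im}t_{i1}\|_2+M\delta_i$, and define
$$
\Psi_i=\sum_{|a|\le A}c_{ia}\mathbb Et_{ia}+\varepsilon'+\Gamma\delta_i+3M\Delta_i+\Delta_i^2 .
$$
Let $\hat J$ be $J(b)$ with each $\mathbb E\ell_i(P_i)$ replaced by $\Psi_i$. It is convex, and it involves only Gaussian moments of polynomials.

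*Step 3: $\hat J\ge J(b)$.* Fix $i$ and a value of $Z$, and put $\delta=|\mathsf S_i-\mathsf T_i|$. Since $\mathsf S_i\succeq0$, the Toeplitz matrix $\mathsf T_i+\delta I$ is positive semidefinite. By the Carathéodory–Toeplitz theorem, some probability measure $\nu$ on the circle has Fourier coefficients
$$
\hat\nu_a=\int e^{\mathrm iaw}d\nu=t_{ia}/(1+\delta),\qquad1\le a\le A .
$$
Thus $|t_{ia}-\hat\nu_a|\le\delta$. The number $\bar P=\int M\sin w\,d\nu$ lies in $[-M,M]$ and satisfies $|P_i-\bar P|\le|P_i-M\operatorname{Im}t_{i1}|+M\delta$. By Taylor's and Jensen's inequalities,
$$
\ell_i(P_i)\le\ell_i(\bar P)+3M|P_i-\bar P|+|P_i-\bar P|^2,
$$
$$
\ell_i(\bar P)\le\int g_i\,d\nu\le\sum_ac_{ia}t_{ia}+\Gamma\delta+\varepsilon'.
$$
Taking expectations gives $\mathbb E\ell_i(P_i)\le\Psi_i$.

*Step 4: the bound is nearly tight.* Let $\eta=\mathcal N^{-C_1}$ for a large universal $C_1$. Let $F=e^{\mathrm i\omega u_i}$, where $\omega=a/M\le C\rho\Lambda$ and $1\le a\le A$.

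On $\mathcal E$, Faà di Bruno's formula and (5) bound $|D^kF|/k!$ by the coefficient of $x^k$ in $\exp\{C\omega|Lx_i|\,x/(1-Rx)\}$. That coefficient is at most $eR_1^k$, where
$$
R_1=2R+2C\omega|Lx_i|\le C(1+\rho\sqrt{v_S})\Lambda^3 .
$$
Off $\mathcal E$ the bound is $\mathcal N^{Ck}$. As in Step 4 of the proof of Theorem 2.2, $\mathbb E|D^kF|^2\le C(k!R_1^k)^2$ for $k=O(\Lambda)$. By Lemma B.6(iii), $\|F-\mathsf P_jF\|_2\le(\eta/12)^3$ for some $j\le C(1+\rho^2v_S)\Lambda^8$.

The same tail bound holds for $\mathbb E[F\mid Z]$. By Lemma B.6(ii) and $|F|\le1$, this conditional expectation is within $\eta/2$ of $F$ in $L^4$ for a large moderate $m$. Lemma B.7 now gives polynomials $s_{ia}(Z)$ with
$$
\|s_{ia}-e^{\mathrm iau_i/M}\|_4\le\eta,\qquad\deg s_{ia}\le K:=\lceil C(1+\rho^2v_S)^{3/2}\Lambda^{13}\rceil .
$$

Set $s_{i0}=1$, $t_{ia}=s_{ia}$ and $\mathsf S_i=(s_{ia}\bar s_{ia'})_{a,a'}$. Hölder's inequality gives $\delta_i\le4(A+1)\eta$. Take $b$ from (6), with $q$ so large that $\|P_i-u_i\|_2\le\eta$ and $J(b)+\log\mathcal Z\le\varepsilon/4$. Since $\|u_i-M\sin(u_i/M)\|_2\le\varepsilon'/(6M)$,
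$$
\Delta_i\le\varepsilon'/(6M)+(1+M)\eta+M\delta_i .
$$
By convexity of $\ell_i$,
$$
\sum_ac_{ia}\mathbb Et_{ia}\le\mathbb Eg_i(u_i/M)+\varepsilon'+\Gamma\eta\le\mathbb E\ell_i(P_i)+\tfrac32\varepsilon'+(3M+\Gamma)\eta .
$$
The numbers $M$, $A$ and $\Gamma$ do not depend on $C_1$. For $C_1$ large, therefore, $\Psi_i\le\mathbb E\ell_i(P_i)+5\varepsilon'$. At this point $\hat J\le-\log\mathcal Z+\varepsilon/2$.

*Step 5: cost.* The point just constructed has coefficients of moderate norm, because $\|b_t^*\|_2\le\|\nabla f(\xi_1^*)\|_2$. Restrict the program to a ball of moderate radius that contains it. The number of variables, the cost of forming $\hat J$, and its Lipschitz constant on this ball are all at most $e^{CK\Lambda}$. Projection on the feasible set needs only eigendecompositions and a rescaling. The projected subgradient method thus finds an $\varepsilon/2$-minimizer in $e^{CK\Lambda}$ operations. Step 3 and Lemma 2.1 give the stated inequalities. ∎

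## B. Technical lemmas

Lemmas B.1–B.3 remain valid, with the same proofs, when hypotheses and conclusions are restricted to orders up to a fixed $k_0$.

**Lemma B.1.** *Let $U(\xi)$ be a quadratic plus $\sum_i\ell_i(y_i^\top\xi)$, with $|\ell_i^{(k+2)}|\le k!\rho^k\ell_i''$ for $k\ge1$. If $G\succ0$ and $G\succeq\sum_i\ell_i''y_iy_i^\top$ at a point, then $U$ satisfies $\mathcal C(G,\rho\max_i|y_i|)$ there.*

*Proof.* Let $T_\beta\in\mathbb R^d$ be the slices of $T$ obtained by fixing all indices but the first. The Cauchy–Schwarz inequality gives
$$
\langle y_i^{\otimes j},T\rangle^2\le|y_i|^{2j-2}\sum_\beta(y_i^\top T_\beta)^2,
$$
and
$$
|a^\top D^j\nabla U[T]|\le(j-1)!\,\rho^{j-1}\Big\{\sum_i\ell_i''(y_i^\top a)^2\Big\}^{1/2}\Big\{\sum_i\ell_i''\langle y_i^{\otimes j},T\rangle^2\Big\}^{1/2}.
$$
The right side is at most $(j-1)!\,(\rho\max_i|y_i|)^{j-1}|a|_G|T|_G$. ∎

For $\alpha,r>0$, define $n_1=\alpha$ and, for $k\ge2$,
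$$
n_k=\sum_{\mathcal P}|\mathcal P|!\;r^{|\mathcal P|-1}\prod_{B\in\mathcal P}n_{|B|},
$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$ into at least two blocks. The series $\mathsf n(x)=\sum_kn_kx^k/k!$ solves $\mathsf n=\alpha x+r\mathsf n^2/(1-r\mathsf n)$. At $x=1/(6\alpha r)$, induction shows that all its partial sums are at most $1/(3r)$. Hence
$$
n_k\le2\alpha\,k!\,(6\alpha r)^{k-1}.\tag{B.1}
$$

**Lemma B.2.** *Let $\xi_t(z)$, $z\in\mathbb R^N$, be a smooth family of solutions of*
$$
d\xi_t=\{-\nabla U_t(\xi_t)+M_tz\}\,dt+dw_t,
$$
*where $w$ is a continuous path. Either $t\in[0,1]$ and $\xi_0=0$, or $t\in\mathbb R$ and each $z$-derivative is bounded in $t$. Along the trajectory at a given $z$, suppose that:*

1. *$\nabla^2U_t\succeq G_t+\lambda_tI$ with $G_t\succ0$, where $\lambda_t$ is a positive constant in the case $t\in\mathbb R$;*
2. *$U_t$ satisfies $\mathcal C(G_t,r)$;*
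3. *$\int^te(u,t)\,|M_uy|^2_{G_u^{-1}}\,du\le\alpha^2|y|^2$ for all $t$ and $y$, where $e(u,t)=\exp(-2\int_u^t\lambda)$.*

*Then $\|D^k\xi_t\|\le n_k$ and $\|D^k\{\nabla U_t(\xi_t)\}\|\le(\|\nabla^2U_t\|+\|G_t\|)\,n_k$.*

*Proof.* Fix a tensor $T$ of order $k$ and let $\eta=D^k\xi[T]$. It solves
$$
\dot\eta=-\nabla^2U_t\,\eta-F_k[T].
$$
Here $F_1=-M$. For $k\ge2$, $F_k$ is the sum of the terms in Faà di Bruno's formula for $D^k\{\nabla U_t(\xi_t)\}$ that have at least two blocks.

For a partition with $j$ blocks, let $B_1$ be the block containing $1$. Let $T_\beta$ be the slices of $T$ obtained by fixing the indices outside $B_1$. The tensor $D^j\nabla U_t$ is symmetric, so we may put $B_1$ in its weighted slot. Operator norms multiply under Hilbert tensor products, so (3) gives
$$
|F_k[T]|_{G^{-1}}\le\sum_{\mathcal P}j!\,r^{j-1}\Big(\prod_{B\ne B_1}\|D^{|B|}\xi\|\Big)\Big(\sum_\beta\big|D^{|B_1|}\xi[T_\beta]\big|_G^2\Big)^{1/2}.\tag{B.2}
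$$

By the first hypothesis,
$$
\tfrac d{dt}|\eta|^2\le-2\lambda_t|\eta|^2-|\eta|_G^2+|F_k[T]|^2_{G^{-1}} .
$$
Integrating,
$$
|\eta_t|^2+\int^te(u,t)|\eta_u|_{G_u}^2du\le\int^te(u,t)\,|F_k[T]|^2_{G_u^{-1}}du.\tag{B.3}
$$

We claim that the left side is at most $n_k^2|T|^2$ for all $t$ and $T$. For $k=1$ this is the third hypothesis. Suppose it holds below order $k$. The first term of (B.3) then bounds the operator norms in (B.2). The second term bounds the weighted integral of the last factor of (B.2), because $\sum_\beta|T_\beta|^2=|T|^2$. Minkowski's inequality and the definition of $n_k$ bound the right side of (B.3) by $n_k^2|T|^2$. This proves the claim.

Finally, (B.2) gives $\|F_k\|\le\|G_t\|\,n_k$ for $k\ge2$, which proves the last assertion. ∎

**Lemma B.3.** *Let $g$ be convex, with each derivative of order at least two bounded. Suppose that $g$ satisfies $\mathcal C(I+\nabla^2g,r)$ everywhere. For $0<s\le1$, the function $g^{[s]}$ is convex, has Hessian norm at most $\sup\|\nabla^2g\|$, and satisfies $\mathcal C(I+\nabla^2g^{[s]},48r)$ everywhere.*

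*Proof.* Let $\nu_y\propto\exp\{-g(\xi)-|\xi-y|^2/(2s)\}$, and let $\mathsf m(y)$ be its mean. Then
$$
\nabla g^{[s]}=(y-\mathsf m)/s,\qquad\nabla^2g^{[s]}=\mathbb E_{\nu_y}\nabla^2g-\operatorname{Cov}_{\nu_y}(\nabla g).
$$
The second identity gives the upper Hessian bound. Convexity is Prékopa's theorem.

*The Langevin representation.* Let $\xi_t(y)$, $t\in\mathbb R$, be the stationary solution of
$$
d\xi=-\{\nabla g(\xi)+(\xi-y)/s\}\,dt+\sqrt2\,dB .
$$
Its law is $\nu_y$. Put $H=I+\nabla^2g(\xi_t)$ and $\hat H=I/s+\nabla^2g(\xi_t)$, so that $\hat H\succeq H$.

The operator $d/dt+\hat H$ is invertible on bounded functions. By the implicit function theorem, $\xi_t(y)$ is smooth in $y$, with derivatives bounded in $t$. Apply Lemma B.2 with $G=\hat H/2$, $\lambda=1/(2s)$, $M=I/s$, $\alpha=\sqrt2$ and constant $2r$. With the corresponding numbers $n_k$, it gives $\|D^k\xi_t\|\le n_k$ on every path. By (B.1), $n_k\le k!\,(48r)^{k-1}$ for $k\ge2$.

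All processes below are bounded and jointly stationary, so expected time derivatives vanish. Put $H_s=I+\nabla^2g^{[s]}(y)$.

*First order.* Let $\eta=D\xi[a]$, so that $\dot\eta=-\hat H\eta+a/s$ and $|\eta|\le|a|$. Stationarity of $|\eta|^2$ gives $\mathbb E|\eta|^2_{\hat H}=a^\top\mathbb E\eta/s$. Therefore
$$
\mathbb E|\eta|^2_{\nabla^2g}+\mathbb E|\eta-a|^2/s=(|a|^2-a^\top\mathbb E\eta)/s=a^\top\nabla^2g^{[s]}a,\tag{B.4}
$$
and so $\mathbb E|\eta|_H^2\le|a|^2_{H_s}$.

Let $\zeta$ be the bounded solution of the adjoint equation $\dot\zeta=\hat H\zeta-a/s$. It also satisfies $|\zeta|\le|a|$. Stationarity of $\zeta^\top\eta$ gives $a^\top\mathbb E\zeta=a^\top\mathbb E\eta$. Stationarity of $|\zeta|^2$ gives $\mathbb E|\zeta|^2_{\hat H}=a^\top\mathbb E\zeta/s$. Hence (B.4) also holds for $\zeta$, and $\mathbb E|\zeta|_H^2\le|a|^2_{H_s}$.

*Higher orders.* For $k\ge2$, let $\eta=D^k\xi[T]$, so that $\dot\eta=-\hat H\eta-F_k[T]$. Stationarity gives $\mathbb E|\eta|^2_{\hat H}=-\mathbb E\,\eta^\top F_k[T]$, and therefore
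$$
\mathbb E|\eta|_H^2\le\mathbb E|F_k[T]|^2_{H^{-1}} .
$$
Use (B.2) with $G=H$, and bound the operator norms by the pathwise estimates. The first index of $T$ lies in $B_1$, so $\sum_\beta|T_\beta|^2_{H_s}=|T|^2_{H_s}$. Induction on $k$, starting from the first-order bound, gives
$$
\mathbb E\big|D^k\xi[T]\big|_H^2\le\mathbb E|F_k[T]|^2_{H^{-1}}\le n_k^2|T|^2_{H_s}.
$$
Stationarity of $\zeta^\top\eta$ now yields
$$
a^\top D^k\nabla g^{[s]}[T]=-a^\top\mathbb E\eta/s=\mathbb E\,\zeta^\top F_k[T]\le n_k\,|a|_{H_s}|T|_{H_s}.
$$
This is (3) with constant $48r$. ∎

The next two lemmas follow familiar arguments from stochastic localization (Eldan, 2013), and we claim no novelty for them.

**Lemma B.4.** *Let $\nu$ be log-concave, with covariance $\Sigma$ and Poincaré constant $p$. For $j\ge1$, regarded as a map from $(\mathbb R^d)^{\otimes j}$ to $\mathbb R^d$,*
$$
\|\mathsf c_{j+1}(\nu)\|\le j!\,\|\Sigma\|\,p^{(j-1)/2}\le j!\,p^{(j+1)/2}.
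$$

*Proof.* Consider the Appell polynomials $\mathcal A_j(\xi)=D_z^j\{e^{z^\top\xi}/\mathbb E_\nu e^{z^\top\xi}\}|_{z=0}$. They are centered for $j\ge1$, and $\mathsf c_{j+1}[T]=\mathbb E_\nu\{(\xi-\mathbb E_\nu\xi)\mathcal A_j[T]\}$. For symmetric $T$, we have $\partial_a\mathcal A_j[T]=j\mathcal A_{j-1}[T(e_a,\cdot)]$. Applying the Poincaré inequality $j-1$ times gives
$$
\mathbb E_\nu\mathcal A_j[T]^2\le(j!)^2p^{j-1}\|\Sigma\|\,|T|^2 .
$$
Conclude by the Cauchy–Schwarz inequality and $\|\Sigma\|\le p$. ∎

**Lemma B.5.** *In the proof of Theorem 2.2, $\mathbb P(\mathcal E^c)\le d\,e^{-c\Lambda^3}$.*

*Proof.* Klartag (2023) proved that every log-concave law on $\mathbb R^d$ has Poincaré constant at most $C\log(d+1)\,\|\Sigma\|$, where $\Sigma$ is its covariance.

Let $\sigma=\Lambda^{-4}$ and $\Sigma_t=\operatorname{Cov}(\pi_{t,\xi_t^*})$, so that $\Sigma_0\preceq\sigma I$. Itô's formula gives
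$$
d\Sigma_t=\sum_aH_a\,dB_t^a-s^{-2}\Sigma_t^2\,dt,\qquad H_a=s^{-1}\mathsf c_3(\pi_{t,\xi_t^*})[e_a,\cdot,\cdot].
$$
Stop at time $1/2$, or earlier if $\|\Sigma_t\|$ reaches $2\sigma$. Until then the Poincaré constant is at most $C\sigma\Lambda$, which is at most $1$ for large $C_0$. Lemma B.4 then gives $\sum_aH_a^2\preceq\tau I$ with $\tau=C\sigma^3\Lambda$.

Let $X_t$ be the stopped martingale part of $\Sigma_t$. The second derivative of $\operatorname{tr}e^X$ in a symmetric direction $H$ is at most $\operatorname{tr}(e^XH^2)$. Hence $e^{-\beta^2\tau t/2}\operatorname{tr}e^{\beta X_t}$ is a supermartingale for each $\beta>0$.

Reaching $2\sigma$ requires $\lambda_{\max}(X_t)\ge\sigma$. By the maximal inequality with $\beta=2\sigma/\tau$, this has probability at most $d\,e^{-\sigma^2/\tau}\le d\,e^{-c\Lambda^3}$. ∎

**Lemma B.6.** *Consider the Föllmer process of $f$. Suppose that $-\omega_tI\preceq\nabla^2W_t$ with $\omega_t\ge0$, and that $\kappa\ge1$ bounds both $\sup\|\nabla^2W_t\|$ and $\exp(\int_0^1\omega)$. Put $t_j=j/m$, $Z_j=\sqrt m\,(B_{t_j}-B_{t_{j-1}})$ and*
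$$
b_j=\mathsf P_K\mathbb E[b^*_{t_{j-1}}\mid Z].
$$
*Regard $b$ as a step function of time, and write $\|b-b^*\|^2=\mathbb E\int_0^1|b_t-b_t^*|^2dt$.*

*(i) The $b_j$ have the form required in (1), and*
$$
\|b-b^*\|\le2\kappa^3\sqrt{d/m}+\sup_t\|b_t^*-\mathsf P_Kb_t^*\|_2,\qquad J(b)+\log\mathcal Z\le\kappa\|b-b^*\|^2 .
$$

*(ii) With $\xi$ as in (1), $\|\xi-\xi_1^*\|_2\le\|b-b^*\|$. Moreover,*
$$
\|\xi-\mathsf P_K\mathbb E[\xi_1^*\mid Z]\|_2\le\kappa\sqrt{d/m},
$$
*and $\xi_1^*$ is within $\kappa^2\sqrt{d/m}$ in $L^2$ of a function of $Z$.*

*(iii) For any Wiener functional $F$ with $k$ square-integrable derivatives, and any $K\ge k-1$,*
$$
\|F-\mathsf P_KF\|_2^2\le\frac{\mathbb E|D^kF|^2}{(K+1)K\cdots(K+2-k)} .
$$
*In particular, if $\mathbb E|D^kF|^2\le(\beta\,k!R^k)^2$ with $R\ge1$, and $K\ge e^2k^2R^2$, then $\|F-\mathsf P_KF\|_2\le\beta e^{-k}$.*

*Proof.* Since $b^*$ is adapted, $b_j$ depends only on $Z_1,\dots,Z_{j-1}$. Let $B^\circ$ be the piecewise linear interpolation of $B$ on the grid. Let $\xi^\circ$ solve the Föllmer equation driven by $B^\circ$, so that it is a function of $Z$.

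The difference $\Delta=\xi^*-\xi^\circ-(B-B^\circ)$ satisfies
$$
\tfrac d{dt}|\Delta|\le\omega_t|\Delta|+\kappa|B-B^\circ| .
$$
Grönwall's inequality gives $\|\xi_t^*-\xi_t^\circ\|_2\le\kappa^2\sqrt{d/m}$ at grid points. At those points, therefore, $\|b_t^*-\mathbb E[b_t^*\mid Z]\|_2\le\kappa^3\sqrt{d/m}$.

By Itô's isometry, $\|b_t^*-b^*_{t_{j-1}}\|_2\le\kappa\sqrt{d/m}$ on the $j$th cell. Conditioning on $Z$ is a contraction that commutes with $\mathsf P_K$. These facts give the first bound in (i). They also give (ii), because $\xi=B_1+\int_0^1b_t\,dt$ and $\xi_1^*=B_1+\int_0^1b_t^*\,dt$.

For the second bound in (i), expand $\mathbb Ef(\xi)+\frac12\mathbb E\int|b_t|^2dt$ around $b^*$. The linear term is
$$
\mathbb E\int_0^1\{\nabla f(\xi_1^*)+b_t^*\}^\top(b_t-b_t^*)\,dt .
$$
It vanishes, because $b^*$ is a martingale with $b_1^*=-\nabla f(\xi_1^*)$ and $b-b^*$ is adapted. The remainder is at most $\frac12(1+\kappa)\|b-b^*\|^2$.

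For (iii), let $F_l$ be the component of $F$ in the $l$th chaos. Then
$$
\mathbb E|D^kF|^2=\sum_ll(l-1)\cdots(l-k+1)\|F_l\|_2^2 .
$$
The last claim follows from $(K+1)K\cdots(K+2-k)\ge k!\,(K/k)^k$ and $k!\le k^k$. ∎

The final lemma uses a conformal-map device related to arguments of Mendel and Naor (2014) and Eskenazis and Ivanisvili (2020).

**Lemma B.7.** *Let $F$ be a complex function of a standard Gaussian vector. Suppose that $|F|\le1$ and $\|F-\mathsf P_jF\|_2\le8^{-q}$ for some integers $j,q\ge1$. Then some polynomial of degree at most $Cj^{3/2}\{q+\log(2j)\}$ is within $3\cdot2^{-q}$ of $F$ in $L^4$.*

*Proof.* Let $\mathsf O_w$ multiply the $l$th chaos by $w^l$. Epperson (1989) proved that $\mathsf O_w$ is a contraction on complex $L^4$ whenever $2|\operatorname{Im}w|\le\sqrt3\,(1-|w|^2)$. The interior of this region is the image of the unit disc under the map $\psi$ defined by
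$$
\frac{1+\psi(\zeta)}{1-\psi(\zeta)}=\Big(\frac{1+\zeta}{1-\zeta}\Big)^{2/3}.
$$

Put $\tau=1/(8j)$ and $E=(I-\mathsf O_{e^{-\tau}})^qF$. Then $\|E\|_2\le2\cdot8^{-q}$ and $\|E\|_\infty\le2^q$. Hence $\|E\|_4\le2\cdot2^{-q}$. The function $F-E$ is a linear combination of the $\mathsf O_{e^{-l\tau}}F$, $1\le l\le q$, whose coefficients have absolute sum at most $2^q$.

Expand $\mathsf O_{\psi(\zeta)}F=\sum_k\zeta^kg_k$. Since $\psi(0)=0$, each $g_k$ is a polynomial of degree at most $k$. Cauchy's formula gives $\|g_k\|_4\le1$.

If $\psi(\zeta)=e^{-l\tau}$, then $\zeta\in(0,1)$ and
$$
1-\zeta\ge\tanh(l\tau/2)^{3/2}\ge\gamma:=(\tau/3)^{3/2}.
$$
Truncating each of the $q$ series at degree $K$ thus costs at most $2^qe^{-K\gamma}/\gamma$ in total. This is at most $2^{-q}$ once $K\ge\gamma^{-1}\{2q+\log(1/\gamma)\}$. ∎
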